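\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Gm}{\CC^{\times}}
\newcommand{\uC}{\underline{\CC}}
\newcommand{\ur}{\underline{r}}
\newcommand{\OOO}{\mathcal O}
\newcommand{\PPP}{\mathcal P}
\newcommand{\VeqG}{\mathcal V_{\Gamma}}
\newcommand{\bV}{\mathbf V}
\newcommand{\bO}{\mathbf O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\pardeg}{\operatorname{pardeg}}

\title[Parabolic bundles and elementary modifications]
{Parabolic bundles, equivariant bundles and elementary modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

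\begin{document}

\begin{abstract}
Given a complex manifold $X$ and a simple normal crossing divisor $D$, a theorem
of Mundet i Riera identifies the parabolic bundles on $(X,D)$ with a full
subcategory of the torus-equivariant vector bundles on a manifold lying over
$X$. We give a short proof. The inverse functor is an elementary modification,
and a splitting at one fixed point shows that it reaches every object. The
argument also shows that the original manifold captures exactly the locally
abelian parabolic bundles, and that after deleting a subset of codimension two
it captures all parabolic bundles. When $X$ is compact Kaehler, we find Kaehler
classes for which the two notions of slope-stability coincide.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Fix a complex manifold $X$, compact or not, a divisor $D=D_1+\dots+D_s$ whose
components are smooth and meet transversally, and positive integers
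$\ur=(r_1,\dots,r_s)$. A parabolic bundle is a vector bundle on $X$ with a
filtration of length $r_i$ of its restriction to each $D_i$. These form a
category $\PPP(X,D,\ur)$. The main theorem of Mundet i Riera's paper
\cite[Theorem 8.1]{Mu} asserts that there is a manifold $X(D,\ur)\to X$, acted
on by a torus $\Gamma$, and an equivalence
$$M:\VeqG(X(D,\ur))\to\PPP(X,D,\ur)$$
which is defined on a full subcategory of the equivariant vector bundles and
commutes with transverse pullback. We give a short proof of this statement (see
Theorem \ref{main}).

We work with the manifold built in \cite{Mu}, which we call $Y$, and we recover
the functor defined there. Two points in that construction need repair. First,
the printed list of weights defining the subcategory has to be corrected (see
Subsection \ref{compare}). Second, on $Y$ itself $M$ reaches only the parabolic
bundles which are locally sums of line bundles. These are all the parabolic
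bundles if $D$ is smooth or $\dim X\leq2$, but not in general (see Theorem
\ref{onY}). We therefore take for $X(D,\ur)$ the complement $Y^\circ\subset Y$
of a subset of codimension two, which is empty when $D$ is smooth. A blow up of
$Y$, proper over $X$, can be used instead (see Remark \ref{proper}).

As a complement, when $X$ is compact Kaehler we find Kaehler classes on $Y$ for
which slope is exactly proportional to parabolic slope (see Theorem
\ref{stab}).

\subsection{}
We know of no proof of the theorem besides the one in \cite{Mu}. From that paper
we take the manifold, the idea of defining the subcategory by weights, and the
line bundle $\OOO(\Delta^-)$ used in its Subsection 4.4. None of its results is
assumed.

Our other ingredients are also old. Elementary modifications are classical
\cite{Ma}. Splitting an equivariant bundle on an affine chart is the basic step
in Klyachko's classification of toric bundles \cite[Proposition 2.1.1]{K}. Its
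analogue for finite groups appears in the correspondence between parabolic and
orbifold bundles \cite{Bi,Bo}; see especially \cite[Section 2]{IS}, from which
we take the term \emph{locally abelian}. The passage from a compact torus to its
complexification is the orbit convexity argument of \cite{Hz}.

Klyachko's work has been extended to varieties with a torus action \cite{ISu},
to toric schemes over a discrete valuation ring \cite{KMT}, and to actions of
complexity one \cite{DGKM}. The last two are the closest later results we know,
and they bear on the case of an algebraic curve $X$. The chart $xy=z$ also
appears as a test for separatedness in \cite[Section 2.B]{Hl}. We use none of
these classifications.

\subsection{}
The proof in \cite{Mu} starts with one divisor and $r=1$. It defines $M$ through
the growth of vectors along orbits and the closures of the resulting subbundles.
It proves fullness by estimates on regions cut out by a moment map, and
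constructs objects by lifting cocycles. It then proves an equivariant version of
this case, and uses it to pass through a chain of auxiliary categories, one for
each step of the filtration.

We go in the opposite direction and treat all steps at once. The inverse functor
$H$ is given by one formula, (\ref{defH}). It is fully faithful because invariant
functions come from $X$. To see that it is essentially surjective, we split a
bundle at a single fixed point and spread the splitting by the torus. No metric,
estimate or induction on the filtration is needed. The tools are averaging over
a compact torus, the identity theorem, and Hartogs' theorem that sections of a
vector bundle extend across analytic subsets of codimension at least two.

\subsection{}
Section \ref{sec:eq} contains the one lemma on equivariant bundles that we need.
Section \ref{sec:Y} recalls the manifold $Y$ and gives coordinates on it. Section
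\ref{sec:equiv} is the core of the proof. In Section \ref{sec:ncd} we deduce the
main theorem and compare our definitions with those of \cite{Mu}. Section
\ref{sec:stab}, on stability, is not used elsewhere.

\subsection{Notations and conventions.}
Manifolds, bundles, maps and actions are holomorphic. The smooth divisors $D_i$
may be empty or disconnected, so that the hypotheses are stable under pullback.
A map is transverse to $D$ if it is transverse to every intersection of the
$D_i$. We put $N=r_1+\dots+r_s$. Weights are written multiplicatively. If $F$ is
an invariant divisor, $\OOO(F)$ is viewed as a sheaf of meromorphic functions,
on which $\theta$ acts by $h\mapsto h\circ\theta^{-1}$. If $Z$ lies over $X$ and
$B\subset X$ is open, $Z|_B$ denotes the preimage of $B$.

\section{Equivariant bundles}
\label{sec:eq}

\begin{lemma}
\label{linear}
Let $T=(\Gm)^k$ act diagonally on $\CC^m$, and let $W,W'$ be equivariant vector
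bundles on an invariant neighbourhood of $0$. Suppose that their fibres at $0$
are isomorphic representations. Then $W$ and $W'$ are equivariantly isomorphic
on $T\cdot P$, for some polydisc $P$ centred at $0$.
\end{lemma}

\begin{proof}
The maximal compact subgroup $K\subset T$ preserves every polydisc centred at
$0$. Extend the isomorphism of fibres to a map $W'\to W$ over a small polydisc
$P$, and average it over $K$. The average $u$ is $K$-equivariant and has the
same value at $0$, so it is invertible once $P$ is shrunk.

For $y\in P$, the open set $T_y=\{t\in T\mid ty\in P\}$ is cut out by linear
inequalities in $\log|t_1|,\dots,\log|t_k|$, so it is connected. The holomorphic
map
$$T_y\to\Hom(W'_y,W_y),\qquad t\mapsto t^{-1}\circ u_{ty}\circ t$$
is constant on the real form $K$ of $T$, hence constant. Thus
$u_{ty}:=t\circ u_y\circ t^{-1}$, for $t\in T$ and $y\in P$, is a well defined
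equivariant extension of $u$.
\end{proof}

\section{The $\Gamma$-manifold $Y$}
\label{sec:Y}

\subsection{The conic bundle}
\label{conic}
Suppose first that $D$ is smooth, and let $\sigma$ be the canonical section of
$L=\OOO(D)$. Following \cite{Mu}, consider
$$p:X_D=\{[x:y:w]\in\PP(L\oplus\uC\oplus\uC)\mid xy=w^2\sigma\}\to X,$$
with $\theta\in\Gm$ acting by $[x:y:w]\mapsto[\theta x:\theta^{-1}y:w]$. Taking
$\sigma$ as a local coordinate, one reads the following facts off the equation.

The space $X_D$ is smooth, and $y/w$ identifies its part over $X\setminus D$ with
$(X\setminus D)\times\PP^1$. We have $p^*D=\Delta^++\Delta^-$, where
$$\Delta^+=\{y=\sigma=0\}\qquad\text{and}\qquad\Delta^-=\{x=\sigma=0\}$$
are $\PP^1$-bundles over $D$. If $D+D'$ has simple normal crossings, so does
$\Delta^++\Delta^-+p^*D'$. The locus $w=0$ consists of two sections
$S^+=[1:0:0]$ and $S^-=[0:1:0]$, and $S^\pm$ misses $\Delta^\mp$. A group acting
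on $(X,D)$ acts on $L$ and hence on $X_D$. This action commutes with $\Gm$ and
leaves $y/w$ invariant.

\subsection{The iterated construction}
Apply this construction to $(X,D)$, then to $(X_D,\Delta^+)$, and so on, $r$
times in all, and call the result $X(D,r)$. For general $D$ put
$$\Pi:Y=X(D_1,r_1)\times_X\dots\times_XX(D_s,r_s)\to X.$$
Equivalently, perform $r_1$ steps starting from $D_1$, then $r_2$ steps starting
from the preimage of $D_2$, and so on. Thus $Y$ is a tower of $N$ conic bundles,
and it is smooth. We label the steps $(i,j)$, with $1\leq j\leq r_i$. Each
contributes a factor $\Gm$, with coordinate $\theta_{i,j}$, to the torus
$$\Gamma=G_1\times\dots\times G_s,\qquad G_i=(\Gm)^{r_i},$$
which acts on $Y$ over $X$. The sections $S^+$ compose to a section
$\Sigma:X\to Y$, whose image is fixed pointwise by $\Gamma$.

Let $E_{i,j}\subset Y$ be the preimage of the divisor $\Delta^-$ of step $(i,j)$.
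Put $E_i=\sum_jE_{i,j}$ and $E=\sum_iE_i$. Then $E$ is an invariant simple normal
crossing divisor which misses $\Sigma(X)$. For $I\subset\{1,\dots,s\}$ put
$G_I=\prod_{i\in I}G_i$, and define the invariant open sets
$$Y_I=Y\setminus\bigcup_{i\notin I}E_i,\qquad
Y^\circ=\bigcup_iY_{\{i\}}=Y\setminus\bigcup_{i\neq k}(E_i\cap E_k).$$

\subsection{Coordinates}
\label{coords}
Let $y_{i,j}$ be the function $y/w$ of step $(i,j)$; the torus multiplies it by
$\theta_{i,j}^{-1}$. Let $U\subset Y$ be the invariant open set where $w\neq0$ at
every step. The $y_{i,j}$ give identifications
\begin{equation}
\label{generic}
Y|_{X\setminus D}=(X\setminus D)\times(\PP^1)^N,\qquad
U|_{X\setminus D}=(X\setminus D)\times(\Gm)^N.
\end{equation}
Since $w$ vanishes at just two points of each conic, $Y\setminus U$ meets each
fibre of $\Pi$ in dimension less than $N$. Hence \emph{the analytic set
$\Pi^{-1}(D)\setminus U$ has codimension at least two in $Y$.}

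Let $z_i$ be an equation of $D_i$ on an open set $B\subset X$. Setting $w=1$, the
successive conics become $x_{i,1}y_{i,1}=z_i$, $x_{i,2}y_{i,2}=y_{i,1}$, and so
on. Writing $x_{i,0}=y_{i,r_i}$, we get
\begin{equation}
\label{chart}
U|_B=\{(b,x)\in B\times\CC^{N+s}\mid
x_{i,0}x_{i,1}\cdots x_{i,r_i}=z_i(b)\text{ for all }i\}.
\end{equation}
Here $E_{i,j}$ has equation $x_{i,j}$, and the torus multiplies
$x_{i,1}\cdots x_{i,j}=z_i/y_{i,j}$ by $\theta_{i,j}$. So $G_i$ is the group of
all rescalings of $x_{i,0},\dots,x_{i,r_i}$ which preserve their product. Its
fixed locus in $U$ is
$$C_i=\{x_{i,0}=\dots=x_{i,r_i}=0\}\subset E_i.$$

Let $Z_I\subset U|_B$ be the slice where $x_{i,j}=1$ for all $i\notin I$ and
$j\geq1$. It is $G_I$-invariant, and the action of the remaining factors gives
\begin{equation}
\label{slice}
G_{I^c}\times Z_I\simeq(U\cap Y_I)|_B.
\end{equation}
In particular $Z_\emptyset\simeq B$, so the dense open set $U\cap Y_\emptyset$ is
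a principal $\Gamma$-bundle over $X$.

\section{An equivalence of categories}
\label{sec:equiv}

\subsection{The categories and the functor $H$}
Fix $I\subset\{1,\dots,s\}$. An object $\bV$ of the category $\PPP_I$ is a vector
bundle $V\to X$ with filtrations by subbundles
$$V|_{D_i}\supset V_i^1\supset\dots\supset V_i^{r_i}\qquad(i\in I),$$
the inclusions being not necessarily strict. Morphisms are the bundle maps which
preserve the filtrations. Thus $\PPP(X,D,\ur)=\PPP_{\{1,\dots,s\}}$, our $V_i^j$
being the $V_{i,r_i+1-j}$ of \cite{Mu}.

For $a=(a_i)_{i\in I}$ with $0\leq a_i\leq r_i$, let $\bO_a$ be the trivial line
bundle with $V_i^j=V|_{D_i}$ for $j\leq a_i$ and $V_i^j=0$ for $j>a_i$. An object
is \emph{locally abelian} if it is locally isomorphic to a direct sum of objects
$\bO_a$. This always holds when $I=\{i\}$: choose a local frame of $V|_{D_i}$
adapted to the filtration, and extend it off $D_i$.

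\begin{definition}
An equivariant vector bundle $W$ on $Y_I$ or on $Y^\circ$ is \emph{admissible} if
\begin{enumerate}
\item[(W1)] $\Gamma$ acts trivially on its fibres at the fixed points lying over
$X\setminus D$;
\item[(W2)] for each $i$, its $G_i$-weights at points of $C_i$ belong to
$\{1,\theta_{i,1},\dots,\theta_{i,r_i}\}$.
\end{enumerate}
Morphisms of admissible bundles are all the equivariant maps.
\end{definition}

For $\bV\in\PPP_I$ we define an equivariant sheaf on $Y_I$, functorial and
additive in $\bV$, by allowing simple poles along $E_{i,j}$ in the directions of
$V_i^j$:
\begin{equation}
\label{defH}
H(\bV)=\left\{v\in\Pi^*V\otimes\OOO(E)\ \left|\
\begin{array}{l}
v|_{E_{i,j}}\text{ takes values in }\Pi^*V_i^j\otimes\OOO(E)\\
\text{for all }i\in I,\ 1\leq j\leq r_i
\end{array}\right.\right\}.
\end{equation}
On $Y_\emptyset=Y\setminus E$ it equals $\Pi^*V$, so $\Sigma^*H(\bV)=V$. By
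definition,
\begin{equation}
\label{line}
H(\bO_a)=\OOO(F_a),\qquad F_a=\sum_{i\in I}(E_{i,1}+\dots+E_{i,a_i}).
\end{equation}
In the chart (\ref{chart}) this line bundle is generated by
$\prod_{i\in I}(x_{i,1}\cdots x_{i,a_i})^{-1}$. Its $G_i$-weight along $C_i$ is
therefore $\theta_{i,a_i}$, where $\theta_{i,0}=1$. It follows that $H(\bV)$ is an
admissible vector bundle whenever $\bV$ is locally abelian.

\begin{theorem}
\label{core}
Let $W$ be an admissible bundle on $Y_I$. There is a unique pair $(\bV,\eta)$ in
which $\bV\in\PPP_I$ has underlying bundle $\Sigma^*W$ and $\eta:H(\bV)\to W$ is
an equivariant isomorphism with $\Sigma^*\eta=\Id$. The functor
$$M_I:W\mapsto\bV,\qquad\psi\mapsto\Sigma^*\psi$$
is an equivalence, with inverse $H$, from the admissible bundles on $Y_I$ to the
locally abelian objects of $\PPP_I$.
\end{theorem}

The proof needs one lemma on morphisms and one on objects.

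\subsection{Morphisms}

\begin{lemma}
\label{morph}
For $\bV,\bV'\in\PPP_I$, the map $\phi\mapsto H(\phi)$ is a bijection, with
inverse $\Sigma^*$, from the morphisms $\bV\to\bV'$ to the equivariant maps
$H(\bV)\to H(\bV')$.
\end{lemma}

\begin{proof}
Clearly $\Sigma^*H(\phi)=\phi$. Let $\psi:H(\bV)\to H(\bV')$ be equivariant. In
local frames of $V$ and $V'$, its restriction to $Y_\emptyset$ is a matrix of
invariant functions. These come from $X$, because the principal bundle
$U\cap Y_\emptyset$ is dense. So $\psi=\Pi^*\phi$ on $Y_\emptyset$ for some
$\phi:V\to V'$.

Let $i\in I$ and $b\in D_i$, and let $v$ be a section of $V$ near $b$ with values
in $V_i^j$ along $D_i$. By (\ref{chart}) there is a point of $E_{i,j}$ above $b$
at which $x_{i,j}$ is a local equation of $E$. Near this point $v/x_{i,j}$ is a
section of $H(\bV)$, so its image $\phi(v)/x_{i,j}$ is a section of $H(\bV')$.
This says that $\phi(v(b))\in V_i'^{\,j}$. Hence $\phi$ is a morphism in
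$\PPP_I$, and $\psi=H(\phi)$ by density.
\end{proof}

\subsection{Objects}

\begin{lemma}
\label{split}
Let $W$ be an admissible bundle on $Y_I$. Every $b\in X$ has a neighbourhood $B$
such that, on $Y_I|_B$, the bundle $W$ is equivariantly isomorphic to a direct
sum of line bundles $\OOO(F_a)$.
\end{lemma}

\begin{proof}
Over a small neighbourhood of $b$, the indices with $b\notin D_i$ may be removed
from $I$ without changing $Y_I$. So assume that $b\in D_i$ for all $i\in I$. Take
a polydisc $B$ centred at $b$ whose coordinates include the $z_i$, $i\in I$. The
other coordinates of $B$, together with the $x_{i,j}$ for $i\in I$ and $j\geq0$,
identify the slice $Z_I$ with an invariant neighbourhood of $0$ in a diagonal
representation of $G_I$.

The origin lies in $C_i$ for all $i\in I$. By (W2), each $G_I$-weight of $W$
there has the form $\prod_{i\in I}\theta_{i,a_i}$, which is the weight of
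$\OOO(F_a)$. Let $W'$ be the corresponding direct sum of line bundles. Lemma
\ref{linear} gives a $G_I$-equivariant isomorphism $W'\to W$ on
$G_I\cdot P\subset Z_I$, where $P$ is a polydisc of some radius $\rho$.

If $|x_0\cdots x_r|<\rho^{r+1}$, there are numbers $c_j>|x_j|$ with product
$\rho^{r+1}$. The rescaling $x_j\mapsto\rho x_j/c_j$ preserves the product and
makes every $|x_j|$ less than $\rho$. Hence $G_I\cdot P$ contains all points of
$Z_I$ above a smaller neighbourhood of $b$, which we now call $B$. By
(\ref{slice}), our isomorphism spreads to a $\Gamma$-equivariant isomorphism
$\psi:W'\to W$ on $(U\cap Y_I)|_B$.

Next we extend $\psi$ over $B\setminus D$, using (\ref{generic}). Let
$b'\in B\setminus D$, and let $A\simeq\CC^N$ be one of the $2^N$ standard charts
of $(\PP^1)^N$. By (W1) and Lemma \ref{linear}, both $W$ and $W'$ have invariant
frames on $B'\times A$, for some neighbourhood $B'$ of $b'$. In these frames
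$\psi$ is an invertible matrix of invariant functions on $B'\times(\Gm)^N$. It
depends only on the point of $B'$, so it extends to an isomorphism on
$B'\times A$. These extensions agree on overlaps by density.

The points of $Y_I|_B$ not yet covered are those of $\Pi^{-1}(D)\setminus U$,
which has codimension at least two. By Hartogs' theorem $\psi$ and $\psi^{-1}$
extend across them. The extensions are equivariant and mutually inverse by
continuity.
\end{proof}

\subsection{Proof of Theorem \ref{core}}
Given two pairs $(\bV,\eta)$ and $(\bV',\eta')$, apply Lemma \ref{morph} to
$\eta'^{-1}\eta$ and its inverse. The identity of $\Sigma^*W$ is then a morphism
in both directions, so $\bV=\bV'$, and $\eta'^{-1}\eta=H(\Id)=\Id$. This proves
uniqueness, also over every open subset of $X$.

Locally on $X$, Lemma \ref{split} and (\ref{line}) give an isomorphism
$\psi:H(\bigoplus\bO_a)\to W$. Transporting the filtrations to $\Sigma^*W$ by
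$\Sigma^*\psi$ yields a pair as required. By uniqueness the local pairs glue, and
the resulting $\bV$ is locally abelian. Finally, Lemma \ref{morph} shows that
$M_I$ is a functor and that $\eta:HM_I\to\Id$ is natural, and $M_IH=\Id$ by
uniqueness. \qed

\section{Parabolic structures over a normal crossing divisor}
\label{sec:ncd}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 8.1]{Mu}}]
\label{main}
To every $(X,D,\ur)$ one can attach a manifold $X(D,\ur)$ with an action of
$\Gamma=(\Gm)^N$, an invariant map $\Pi:X(D,\ur)\to X$ with a section $\Sigma$, a
full subcategory $\VeqG(X(D,\ur))$ of the equivariant vector bundles, and a
functor $M:\VeqG(X(D,\ur))\to\PPP(X,D,\ur)$, in such a way that:

{\rm(A)} every $f:X'\to X$ transverse to $D$ induces a map $\tilde f$ for which,
with $D'=f^{-1}D$, the squares
$$\xymatrix@C=16pt{X'(D',\ur)\ar[r]^-{\tilde f}\ar[d]&X(D,\ur)\ar[d]\\
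X'\ar[r]^f&X}\qquad
\xymatrix@C=16pt{\VeqG(X(D,\ur))\ar[r]^-{\tilde f^*}\ar[d]_M&
\VeqG(X'(D',\ur))\ar[d]^M\\
\PPP(X,D,\ur)\ar[r]^-{f^*}&\PPP(X',D',\ur)}$$
commute;

{\rm(B)} $M$ is an equivalence of categories.

One may take $X(D,\ur)=Y^\circ$, with the admissible bundles as subcategory.
\end{theorem}

\begin{proof}
(B) The sets $Y_{\{i\}}$ cover $Y^\circ$, and any two of them meet in
$Y_\emptyset$. For $\bV\in\PPP(X,D,\ur)$, the restriction of $H(\bV)$ to
$Y_{\{i\}}$ involves only the $i$-th filtration. Hence $H(\bV)$ is an admissible
vector bundle on $Y^\circ$. Lemma \ref{morph}, applied on each $Y_{\{i\}}$, shows
that $\bV\mapsto H(\bV)|_{Y^\circ}$ is fully faithful, with inverse $\Sigma^*$ on
morphisms.

Let $W$ be admissible on $Y^\circ$. Theorem \ref{core} for $I=\{i\}$ gives a
filtration of $\Sigma^*W|_{D_i}$ and an isomorphism $\eta_i$ on $Y_{\{i\}}$. Let
$M(W)$ be $\Sigma^*W$ with these $s$ filtrations. By uniqueness for
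$I=\emptyset$, the $\eta_i$ glue to an isomorphism $H(M(W))|_{Y^\circ}\to W$. So
$M$, acting on morphisms by $\Sigma^*$, is inverse to $H$.

(A) By transversality, $f$ pulls back $\OOO(D_i)$ and its canonical section to
those of $D_i'$. The equations of $X_D$, $\Delta^\pm$ and $S^\pm$ in Subsection
\ref{conic} are preserved by such a pullback. Hence the manifold $Y'$ attached to
$(X',D',\ur)$ is $X'\times_XY$. The projection $\tilde f:Y'\to Y$ is equivariant,
satisfies $\tilde f\Sigma'=\Sigma f$, and pulls back $E_{i,j}$, $C_i$ and
$Y^\circ$ to their counterparts. It preserves admissibility, which is a pointwise
condition. The natural map $\tilde f^*H(\bV)\to H(f^*\bV)$ is an isomorphism on
each $Y'_{\{i\}}$, because by (\ref{line}) it is one for the objects $\bO_a$. The
uniqueness in Theorem \ref{core} now gives $M(\tilde f^*W)=f^*M(W)$.
\end{proof}

\subsection{Manifolds proper over $X$}

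\begin{theorem}
\label{onY}
On the whole of $Y$, the functor $M$ satisfies {\rm(A)} and is an equivalence
from the admissible bundles to the locally abelian parabolic bundles. If $D$ is
smooth or $\dim X\leq2$, every parabolic bundle is locally abelian. This can fail
when $\dim X=3$.
\end{theorem}

\begin{proof}
The equivalence is Theorem \ref{core} with $I=\{1,\dots,s\}$, and (A) is proved
as above. We have seen that a single filtration splits locally.

Suppose that $X$ is a surface and $b\in D_i\cap D_k$ with $i\neq k$. Any two flags
in a vector space have a common adapted basis; choose one for the two flags in
$V_b$. Extend each basis vector along $D_i$, and also along $D_k$, inside the
smallest member of the filtration containing it. The two extensions agree at $b$,
so they are restrictions of one local section of $V$. These sections form a frame
adapted to both filtrations.

Finally, let $X=\CC^3$, let $D_1,D_2,D_3$ be the coordinate planes, and let
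$\ur=(1,1,1)$. Take $V$ trivial of rank two, and let $V_1^1,V_2^1,V_3^1$ be three
distinct constant lines. No basis of the fibre at the origin is adapted to all
three.
\end{proof}

\begin{remark}
\label{proper}
Theorem \ref{main} also holds with $\Pi$ proper. Blow up the intersections
$E_{i,j}\cap E_{k,l}$, $i<k$, in a fixed order, replacing the $E_{i,j}$ by their
strict transforms each time. These keep simple normal crossings, so the centres
are smooth, invariant and compatible with transverse pullback. The result
$\widetilde Y$ contains $Y^\circ$ as a dense open set, and on it $E_1,\dots,E_s$
are pairwise disjoint.

Formula (\ref{defH}) therefore defines a vector bundle on $\widetilde Y$ for every
$\bV$, and it commutes with pullback as before. This functor is fully faithful,
since it is so after restriction to the dense set $Y^\circ$. Take its essential
image as the subcategory, and $W\mapsto M(W|_{Y^\circ})$ as the equivalence.
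\end{remark}

\subsection{Comparison with the original definitions}
\label{compare}
Let $s_i:X(D_i,r_i)\to Y^\circ$ be given by the sections $S^+$ in the other
factors. In \cite{Mu} the $G_i$-weights of $s_i^*W$ are required to be trivial on
the iterated sections $S^+$ and $S^-$, and to lie in a certain list on
$s_i^{-1}(C_i)$. The list printed in \cite[Subsection 5.1]{Mu} is not the list of
weights of the bundles $\OOO(F_a)$. For instance it omits the trivial character,
which is allowed in \cite[Subsection 4.1]{Mu} and is needed for the trivial
bundle. In the additive notation of that paper, the list $f_1,\dots,f_r$ should
be $0,e_1,\dots,e_r$.

With this correction the conditions are equivalent to admissibility, because
weights are locally constant on fixed loci. For (W1), the fixed locus in
$(\PP^1)^N$ of the $(i,j)$-th factor of $\Gamma$ has two components,
$y_{i,j}=0$ and $y_{i,j}=\infty$, and each meets one of the two iterated
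sections. For (W2), the fibres of $C_i\to D_i$ meet the image of $s_i$ and are
towers of conics, hence connected. In $Y^\circ$ the singular conics are replaced
by affine lines, and the same holds.

The functor of \cite{Mu} also has underlying bundle $\Sigma^*W$. It obtains
$V_i^j$ on the $j$-th floor of $X(D_i,r_i)$, by propagating along $\Delta^+$ the
part of $W|_{\Delta^+\cap\Delta^-}$ on which the $j$-th factor of $G_i$ acts by
$\theta_{i,j}$. This operation is additive and local on $X$. For $W=\OOO(F_a)$ it
gives everything if $j\leq a_i$, and zero otherwise. By Lemma \ref{split}, that
functor is our $M$.

\section{Stability}
\label{sec:stab}

Now let $X$ be compact, connected and Kaehler, of dimension $n$, and let the $D_i$
be irreducible. For a Kaehler class $\omega$ and $c\in H^{1,1}(X;\RR)$, write
$\deg_\omega c=\int_Xc\,\omega^{n-1}/(n-1)!$, and similarly on other manifolds.
In the next lemma we parametrise polarisations by $\omega^{n-1}$ rather than by
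$\omega$, an idea taken from \cite{GT}.

\begin{lemma}
\label{kaehler}
Let $D$ be smooth and nonempty, and let $0<\beta<1$. For small $\epsilon>0$ there
are Kaehler classes $\Omega_\epsilon$ on $X_D$, tending to $p^*\omega$ as
$\epsilon\to0$, such that
$$\deg_{\Omega_\epsilon}p^*c=\epsilon\deg_\omega c\ \text{ for all }c,\qquad
\deg_{\Omega_\epsilon}\Delta^+=\epsilon\beta\deg_\omega D.$$
\end{lemma}

\begin{proof}
The class $\xi_t=t[S^+]+(1-t)[S^-]$ has degree $1$ on each conic, and degrees $t$
and $1-t$ on the lines ruling $\Delta^+$ and $\Delta^-$. For rational
$t\in(0,1)$ it is thus relatively ample, so $\xi_t+Cp^*\omega$ is Kaehler for
large $C$. By convexity, one $C$ works for all $t$ near $\beta$. Hence
$\Omega=p^*\alpha+\epsilon\xi_t$ is Kaehler for $(\alpha,t)$ near
$(\omega,\beta)$ and small $\epsilon>0$. By the binomial formula,
$$\Phi(\alpha,t,\epsilon)=\frac1{\epsilon\,n!}
\Big(p_*\Omega^n,\int_{\Delta^+}\Omega^n\Big)\in H^{n-1,n-1}(X;\RR)\times\RR$$
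is a polynomial map, and
$\Phi(\alpha,t,0)=(\alpha^{n-1}/(n-1)!,\ t\deg_\alpha D)$.

We must solve $\Phi(\alpha,t,\epsilon)=\Phi(\omega,\beta,0)$. If $n=1$, take
$(\alpha,t)=(\omega,\beta)$. If $n\geq2$, multiplication by $\omega^{n-2}$ is an
isomorphism $H^{1,1}(X;\RR)\to H^{n-1,n-1}(X;\RR)$ by the hard Lefschetz theorem,
and $\deg_\omega D>0$. So the derivative of $\Phi$ in $(\alpha,t)$ at
$(\omega,\beta,0)$ is invertible, and the implicit function theorem applies.
\end{proof}

Fix parabolic weights $0=\lambda_{i,0}<\lambda_{i,1}<\dots<\lambda_{i,r_i}<1$.
Given $\bV\in\PPP(X,D,\ur)$ and a saturated subsheaf $V'\subset V$, let
$R_{i,j}$ be the generic rank of $V'|_{D_i}\cap V_i^j$, and put
$$\pardeg V'=\deg_\omega V'+\sum_{i,j}(\lambda_{i,j}-\lambda_{i,j-1})\,R_{i,j}
\deg_\omega D_i.$$
Slope-stability of $\bV$ is defined by this degree. Slope-stability of the
torsion free sheaf $H(\bV)$ on $Y$ is tested on its invariant saturated
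subsheaves.

\begin{theorem}
\label{stab}
There are Kaehler classes $\Omega$ on $Y$, arbitrarily close to $\Pi^*\omega$,
such that every $\bV\in\PPP(X,D,\ur)$ is (semi)stable if and only if $H(\bV)$ is
$\Omega$-(semi)stable.
\end{theorem}

\begin{proof}
Apply Lemma \ref{kaehler} at each step $(i,j)$ of the tower, with
$\beta=(1-\lambda_{i,j})/(1-\lambda_{i,j-1})$. Let $\Omega$ be the final class and
$\kappa$ the product of the numbers $\epsilon$ used. The preimage in $Y$ of the
divisor $\Delta^+$ of step $(i,j)$ has degree
$\kappa(1-\lambda_{i,j})\deg_\omega D_i$. Therefore
$$\deg_\Omega\Pi^*c=\kappa\deg_\omega c,\qquad
\deg_\Omega E_{i,j}=\kappa(\lambda_{i,j}-\lambda_{i,j-1})\deg_\omega D_i.$$

Send a saturated $V'\subset V$ to the saturation $W'$ of the image of $\Pi^*V'$ in
$H(\bV)$. This is a rank preserving bijection onto the invariant saturated
subsheaves. Indeed, such a subsheaf is determined by its restriction to the
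principal bundle $U\cap Y_\emptyset$, where it descends to $X$.

Outside a subset of codimension two in $X$, the divisor $D$ is smooth, and $V'$
and the $V'|_{D_i}\cap V_i^j$ are subbundles. There they form a parabolic bundle
$\bV'$, and $W'=H(\bV')$. So (\ref{line}) gives
$$\det W'\simeq\Pi^*\det V'\otimes\OOO\Big(\sum R_{i,j}E_{i,j}\Big).$$
This holds on all of $Y$ by Hartogs' theorem, as every fibre of $\Pi$ has
dimension $N$. Thus $\deg_\Omega W'=\kappa\pardeg V'$ for all $V'$, including
$V'=V$.
\end{proof}

Theorem \ref{stab} is a counterpart of \cite[Theorem 9.3]{Mu}, not a new proof of
it. That result concerns a different, explicit family of classes, and normalises
the weights differently. It assumes $\omega$ rational, fixes $c_1(V)$ and
$c_2(V)$, and gives one implication for stability and the opposite one for
semistability.

\end{document}
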